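\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\fg{\mathfrak{g}}
\newcommand\cN{\mathcal{N}}
\newcommand\EH{\mathrm{EH}}
\newcommand\AH{\mathrm{AH}}
\newcommand\rH{\mathrm{H}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

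\title[The trace of the quantum Heisenberg category]{A direct computation of the trace\\ of the quantum Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mousaaid and Savage that the trace of the quantum Heisenberg category of central charge $k$ is the central reduction $\EH_k$ of the elliptic Hall algebra. The proof treats all $k$ at once. It needs neither the skein algebra of the torus nor a triangular decomposition of the trace.
\end{abstract}

\maketitle
\tableofcontents

%=====================
\section{Introduction}
%=====================

The \emph{elliptic Hall algebra} of Burban and Schiffmann \cite{BS12} depends on two parameters. When they are inverse to each other, it becomes the enveloping algebra of a Lie algebra with basis indexed by the nonzero points of $\Z^2$, and a central extension of this Lie algebra gives a family of algebras $\EH_k$, $k \in \Z$. The \emph{quantum Heisenberg categories} $\Heis_k$ of Brundan, Savage, and Webster \cite{BSW20} are monoidal categories built from the affine Hecke algebras of type $A$. Mousaaid and Savage \cite[Th.~7.1]{MS22} connected the two families by an explicit algebra isomorphism
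\begin{equation} \label{intro}
    \varphi_k \colon \EH_k \xrightarrow{\cong} \Tr(\Heis_k),
\end{equation}
where $\Tr$ denotes zeroth Hochschild homology. Half of the case $k=-1$ was obtained earlier in \cite{CLLSS18}. In this paper we give a simpler proof of \eqref{intro}, over the same ground rings and with the same explicit formulas (Theorem~\ref{main}).

The proof in \cite{MS22}, which is the only one we know, starts from $k=0$. There the trace is identified with the HOMFLYPT skein algebra of the torus, which was computed by Morton and Samuelson \cite{MoS17} using theorems of Przytycki, Turaev, and Morton and an induction over lattice triangles. To reach other $k$, both sides of \eqref{intro} are factored into two halves, using \cite{RS20} for the trace. The relations between the halves are then found algebraically and checked by diagram calculations. The argument of \cite{CLLSS18} also rests on \cite{MoS17} and on a triangular decomposition.

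We use none of these steps. Our inputs are the PBW theorem, standard facts about Hecke algebras, and the properties of $\Heis_k$ from \cite{BSW20} listed in Section~\ref{sec:heis}, all of which are also inputs to \cite{MS22}. Three observations do the work.
\begin{enumerate}
    \item Every nonzero ideal of $\EH_k$ meets a fixed commutative subalgebra (Proposition~\ref{ideals}). So injectivity of $\varphi_k$ only has to be tested on bubbles, and we never need a basis of the trace.
    \item The commutators of one upward strand with $n$ upward strands are encoded by a linear map on Laurent polynomials in two variables. One obvious relation and the bubble slides force this map to have the required form (Proposition~\ref{upup}).
    \item The commutator of an upward and a downward strand is a polynomial in bubbles, so it can be computed after closing up the strands (Proposition~\ref{updown}).
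\end{enumerate}
Surjectivity is then a short reduction to Coxeter elements.

Several ingredients have precedents. The elements of the trace that we use, and the power sum form \eqref{slide} of the bubble slide, come from \cite{MS22,MoS17}. Lemma~\ref{hecke}(b) and (c) are algebraic versions of skein identities in \cite{MoS17}, and Lemma~\ref{hecke}(a) and the spanning by Coxeter elements are close to results of \cite{GN22}. We reprove what we need. Lemma~\ref{glue} is a two-variable Laurent analogue of a theorem of Sergeev and Veselov \cite[Th.~5.8]{SV09}, and its proof uses a case of the Berele--Regev factorization \cite{BR87}. The delta function form of the relations of $\EH_k$ is as in \cite{GK98}, and the computation in Proposition~\ref{updown} is modelled on the usual commutator of vertex operators; see \cite{GL92}. Proposition~\ref{ideals} is in the spirit of \cite{IS19,BiS21,PS26}, where ideals of enveloping algebras of Witt, affine, and loop algebras are shown to be large.

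Throughout, $\kk$ is an integral domain containing $\Q$, and $q,t \in \kk^\times$. We assume that
\[
    \{d\} := q^d - q^{-d} \in \kk^\times \quad \text{for all } d \ne 0,
\]
we put $z = \{1\}$, and we fix $k \in \Z$. These are the hypotheses of \cite[Th.~7.1]{MS22}.

%===============================================
\section{The elliptic Hall algebra\label{sec:EH}}
%===============================================

This section is purely algebraic. We define $\EH_k$, study its ideals, and prove a lemma on Laurent polynomials.

\subsection{Central reductions}

The $\kk$-algebra $\EH_k$ has generators $w_{r,n}$, $(r,n) \in \Z^2 \setminus \{(0,0)\}$, and relations
\begin{equation} \label{EH}
    [w_{r,n}, w_{s,l}] = \{rl-sn\}\, w_{r+s,n+l} + kn\, \delta_{r,-s} \delta_{n,-l},
\end{equation}
where $w_{0,0} := 0$. It is a central reduction of an enveloping algebra, so ordered monomials in the generators form a basis. In particular, the associated graded algebra for the filtration by degree is the polynomial ring in the $w_{r,n}$, and the $w_{r,0}$ generate a polynomial subalgebra $\EH^0$ of $\EH_k$.

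Let $\fg_n$ be the span of the $w_{r,n}$, $r \in \Z$, with $1$ adjoined when $n=0$. Then $\fg = \bigoplus_n \fg_n$ is a graded Lie subalgebra of $\EH_k$. By \eqref{EH},
\begin{equation} \label{gens}
    \fg_{\pm(n+1)} = [\fg_{\pm 1}, \fg_{\pm n}] \quad (n \ge 1),
    \qquad
    [w_{0,-1}, w_{r,1}] = \{r\} w_{r,0} \quad (r \ne 0).
\end{equation}
Hence the $w_{r,\pm 1}$ generate $\EH_k$.

\subsection{Ideals}

Put $\delta(x) = \sum_{r \in \Z} x^r$ and $w_n(x) = \sum_{r \in \Z} w_{r,n} x^{-r}$. Comparing coefficients in \eqref{EH} gives
\begin{align}
    [w_n(x), w_{s,l}] &= x^s \left( q^{-s(n+l)} w_{n+l}(q^{-l}x) - q^{s(n+l)} w_{n+l}(q^l x) + kn\, \delta_{n,-l} \right), \label{F1} \\
    [w_n(y), w_l(x)] &= \delta(q^{n+l}x/y)\, w_{n+l}(q^n x) - \delta(q^{-n-l}x/y)\, w_{n+l}(q^{-n}x) + kn\, \delta_{n,-l}\, \delta(x/y). \label{F2}
\end{align}
We also set
\[
    h_n(x) := w_0(q^n x) - w_0(q^{-n}x) + kn = kn - \sum_{r \ne 0} \{rn\} w_{r,0} x^{-r}.
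\]

\begin{prop} \label{ideals}
    If $I$ is a nonzero two-sided ideal of $\EH_k$, then $I \cap \EH^0 \ne 0$.
\end{prop}

The proof imitates the identity $[E_{ij},[E_{ij},a]] = -2a_{ji}E_{ij}$, $i \ne j$, for matrices.

\begin{proof}
    Choose $0 \ne \xi \in I$. Let $m$ be its degree, which we may take to be positive, and let $\bar\xi$ be its image in degree $m$ of the associated graded algebra.

    \emph{Step 1: we may assume that $\bar\xi$ contains a monomial $w_{r_1,-n_1} \dotsm w_{r_m,-n_m}$ with all $n_i \ne 0$.}
    Suppose a monomial of $\bar\xi$ has a factor $w_{r,0}$. Choose $N$ with $N > 2|l|$ for all $w_{s,l}$ occurring in $\bar\xi$. On the associated graded algebra, $\ad w_{0,N}$ is the derivation $w_{s,l} \mapsto -\{sN\} w_{s,l+N}$. Every monomial that it produces from $\bar\xi$ has exactly one factor with second index greater than $N/2$, and so determines the monomial it came from. Thus our monomial, with one $w_{r,0}$ changed to $w_{r,N}$, occurs with nonzero coefficient. Replace $\xi$ by $[w_{0,N},\xi]$ and repeat.

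    \emph{Step 2: a triple commutator.}
    Take $m$ triples of variables $(x_i,x_i',x_i'')$. For a Laurent polynomial $G$ in these variables, let $G_0$ be the result of setting $x_i' = x_i'' = x_i$ for all $i$. Call a formal series \emph{null} if it is killed by some $G$ with $G_0 \ne 0$. Sums of null series are null, and we write $\approx$ for equality up to a null series. If $y,y'$ are two of the variables, then $\delta(q^j y/y')$ is killed by $y' - q^j y$. So a term with this factor is null, unless $j=0$ and $y,y'$ lie in the same triple. Define
    \[
        \Theta_i = \ad w_{-n_i}(x_i'') \circ \ad w_{n_i}(x_i') \circ \ad w_{n_i}(x_i).
    \]
    We claim that, dropping the index $i$,
    \begin{equation} \label{extremal}
        \Theta(w_{s,l}) \approx 2 \delta_{l,-n}\, x^s\, \delta(x/x')\, \delta(x/x'')\, h_n(x).
    \end{equation}
    If $l \ne -n$, then by \eqref{F1} and \eqref{F2} every term of $[w_n(x'),[w_n(x),w_{s,l}]]$ has a factor $\delta(q^j x/x')$ with $j \in \{\pm 2n, \pm 2(n+l)\}$, and these exponents are nonzero. If $l=-n$, the same formulas give
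    \begin{gather*}
        [w_n(x), w_{s,-n}] = x^s h_n(x), \qquad
        [w_n(x'), h_n(x)] \approx -2 \delta(x/x') w_n(x), \\
        [w_{-n}(x''), w_n(x)] = -\delta(x/x'') h_n(x),
    \end{gather*}
    where the omitted terms have a factor $\delta(q^{\pm 2n}x/x')$. This proves \eqref{extremal}.

    \emph{Step 3: applying it to $\xi$.}
    Apply $\Theta_1 \dotsm \Theta_m$ to a product of at most $m$ generators, and distribute the $3m$ derivations over the factors by the Leibniz rule. If variables $y,y_1,\dotsc,y_p$ act on one factor, with $y$ acting first, then \eqref{F1} and \eqref{F2} turn that factor into a finite sum of terms $\delta(q^{j_1}y/y_1) \dotsm \delta(q^{j_p}y/y_p) B(y)$. So we get a null series whenever two different triples act on the same factor. In the remaining terms there are exactly $m$ factors, and each $\Theta_i$ acts on one of them. By \eqref{extremal},
    \[
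        \Theta_1 \dotsm \Theta_m(\xi) \approx 2^m F \prod_{i=1}^m \delta(x_i/x_i')\, \delta(x_i/x_i'')\, h_{n_i}(x_i),
        \qquad
        F = \sum_{s \in \Z^m} \frac{\partial^m \bar\xi}{\partial w_{s_1,-n_1} \dotsm \partial w_{s_m,-n_m}}\, x^s .
    \]
    The Laurent polynomial $F \in \kk[x_1^{\pm 1},\dotsc,x_m^{\pm 1}]$ is nonzero by Step~1, and the coefficients of the left side lie in $I$. Multiply by a $G$ with $G_0 \ne 0$ that kills the difference of the two sides, and take the constant term in all $x_i',x_i''$. We find that all coefficients of $G_0 F \prod_i h_{n_i}(x_i)$ lie in $I \cap \EH^0$.

    Write $G_0 F = \sum_s c_s x^s$, and choose $d \in \Z^m$ such that $0 < d_1+s_1 < \dotsb < d_m+s_m$ whenever $c_s \ne 0$. The coefficient of $x^{-d}$ in $G_0 F \prod_i h_{n_i}(x_i)$ is
    \[
        (-1)^m \sum_s c_s \prod_{i=1}^m \{n_i(d_i+s_i)\}\, w_{d_i+s_i,0}.
    \]
    The monomials in this sum are distinct and $G_0F \ne 0$, so the sum is nonzero.
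\end{proof}

\subsection{Deformed power sums\label{sec:glue}}

Fix $n \ge 1$. In $R = \kk[X^{\pm 1}, Y^{\pm 1}]$, consider the elements
\[
    P_a = \{a\} X^a + \{an\} Y^a \quad (a \ne 0), \qquad
    \Delta = (X - q^{n+1}Y)(X - q^{-n-1}Y),
\]
and let $Q$ be the unital subalgebra generated by the $P_a$. Define a linear map
\[
    \lambda \colon R \to \kk[U^{\pm 1}], \qquad X^s Y^r \mapsto \{sn-r\}\, U^{r+s}.
\]

\begin{lem} \label{glue}
    \begin{enumerate}
        \item[(a)] The map $\lambda$ is onto, $\lambda(P_a f) = \{a(n+1)\} U^a \lambda(f)$, and $\ker \lambda = Q + \Delta R$.
        \item[(b)] If $n \ge 2$, then $\Delta R \subseteq Q$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) Surjectivity is clear. We have $\lambda = \rho_+ - \rho_-$, where $\rho_\pm$ is the algebra homomorphism $X \mapsto q^{\pm n}U$, $Y \mapsto q^{\mp 1}U$. Both $\rho_+$ and $\rho_-$ send $P_a$ to $\{a(n+1)\}U^a$. This gives the formula for $\lambda(P_af)$, and shows that $\rho_+$ and $\rho_-$ agree on $Q$ and map it onto $\kk[U^{\pm 1}]$. Hence $\ker \lambda = Q + (\ker \rho_+ \cap \ker \rho_-)$. The two kernels are generated by the two factors of $\Delta$, whose difference is a unit. So their intersection is $\Delta R$.

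    (b) Put $\alpha_1 = qX$, $\alpha_2 = q^nY$, $\beta_1 = q^{-1}X$, $\beta_2 = q^{-n}Y$, so that $P_a = \alpha_1^a + \alpha_2^a - \beta_1^a - \beta_2^a$. Consider the partial fraction decomposition
    \[
        \frac{(1-\beta_1 v)(1-\beta_2 v)}{(1-\alpha_1 v)(1-\alpha_2 v)}
        = c_0 + \frac{c_1}{1-\alpha_1 v} + \frac{c_2}{1-\alpha_2 v},
        \qquad
        c_i = \frac{(\alpha_i-\beta_1)(\alpha_i-\beta_2)}{\alpha_i(\alpha_i - \alpha_{3-i})} \quad (i=1,2).
    \]
    The expansions of the left side at $v=0$ and $v=\infty$ are $\exp \sum_{a>0} P_a v^a/a$ and $q^{-2n-2} \exp \sum_{a>0} P_{-a} v^{-a}/a$. Subtracting them shows that $g_a := c_1 \alpha_1^a + c_2 \alpha_2^a$ lies in $Q$ for all $a \in \Z$. Now
    \[
        g_a g_{b+1} - g_{a+1} g_b
        = \frac{\prod_{i,j} (\alpha_i - \beta_j)}{\alpha_1 \alpha_2} \cdot \frac{\alpha_1^a \alpha_2^b - \alpha_1^b \alpha_2^a}{\alpha_1 - \alpha_2}.
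    \]
    The first fraction equals $-q^{-n-1}\{1\}\{n\}\Delta$. As $a,b$ vary, the second spans the ring $S$ of symmetric Laurent polynomials in $\alpha_1,\alpha_2$. So $\Delta S \subseteq Q$, and therefore $\Delta SQ \subseteq Q$. The subalgebra $SQ$ contains $q^aX^a + q^{an}Y^a$ and $q^{-a}X^a + q^{-an}Y^a$ for all $a \ne 0$. The determinant $\{a(1-n)\}$ of their coefficients is a unit, so $SQ = R$.
\end{proof}

%====================================================
\section{Quantum Heisenberg category\label{sec:heis}}
%====================================================

Here we list the facts about $\Heis_k = \Heis_k(z,t)$ that we need, and fix notation for its trace. The category is defined in \cite[Def.~4.1]{BSW20}, and our conventions agree with those of \cite{MS22}.

\subsection{Dots and crossings}

The strict $\kk$-linear monoidal category $\Heis_k$ has as objects the words in $\up$ and $\down$; the empty word is $\one$. Its morphisms are generated by an invertible \emph{dot} $x \in \End(\up)$, an invertible \emph{positive crossing} $\tau \in \End(\up\up)$, and cups and caps of both orientations. It is strictly pivotal \cite[\S3]{BSW20}. We write $f^*$ for the rotation of $f$ through $180^\circ$, and put $y = x^* \in \End(\down)$.

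Number the strands of $\up^{\otimes n}$ from right to left. The dots $x_1,\dotsc,x_n$ and crossings $\tau_1,\dotsc,\tau_{n-1}$ satisfy the relations of the affine Hecke algebra: the $x_i$ commute, the $\tau_i$ satisfy the braid relations, $\tau_i$ commutes with $x_j$ for $j \ne i,i+1$, and
\begin{equation} \label{AH}
    \tau_i - \tau_i^{-1} = z, \qquad \tau_i x_i \tau_i = x_{i+1}.
\end{equation}
Let $\AH_n \subseteq \End(\up^{\otimes n})$ be the subalgebra generated by the $x_i^{\pm 1}$ and $\tau_i$. On two strands, \eqref{AH} gives
\begin{equation} \label{dots}
    \tau x_1 = x_2 \tau - z x_2, \qquad \tau x_2 = x_1 \tau + z x_2.
\end{equation}

Let $\gamma \colon \up\down \to \down\up$ be the rightward crossing obtained from $\tau$ by a quarter turn. The \emph{inversion relation} \cite[\S2 and Th.~4.2]{BSW20} makes $\gamma$ a matrix entry of an isomorphism
\begin{equation} \label{inv}
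    \up\down \cong \down\up \oplus \one^{\oplus k} \quad (k \ge 0),
    \qquad
    \up\down \oplus \one^{\oplus (-k)} \cong \down\up \quad (k \le 0)
\end{equation}
in the additive envelope.

\subsection{The center}

Let $Z$ be the commutative algebra $\End(\one)$. Let $C_r, A_r \in Z$ be the clockwise and anticlockwise bubbles with $r \in \Z$ dots. They split into $(\pm)$-bubbles, $C_r = C_r^+ + C_r^-$ and $A_r = A_r^+ + A_r^-$. By \cite[Lem.~3.4]{BSW20}, the series $C^\pm(u) = \sum_r C_r^\pm u^{-r}$ and $A^\pm(u) = \sum_r A_r^\pm u^{-r}$ are Laurent series in $u^{\mp 1}$, the leading terms of $C^+(u)$ and $C^-(u)$ are $-t^{-1}z^{-1}u^{-k}$ and $tz^{-1}$, and
\begin{equation} \label{grass}
    C^\pm(u) A^\pm(u) = -z^{-2}.
\end{equation}
The \emph{bubble slides} \cite[Lem.~4.6]{BSW20} (proved in \cite[Lem.~5.6]{BSW22}) read
\begin{equation} \label{bs}
    C^\pm(u) \otimes 1_\up = \zeta^\pm(x) \otimes C^\pm(u), \qquad
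    1_\up \otimes A^\pm(u) = A^\pm(u) \otimes \zeta^\pm(x),
\end{equation}
where $\zeta^\pm(x) = 1 - z^2 \sum_{a>0} a (x/u)^{\pm a}$.

Define $b_r \in Z$ by $b_0=0$ and
\begin{equation} \label{bdef}
    C^+(u) = -t^{-1}z^{-1}u^{-k} \exp \Big( -\sum_{r>0} \tfrac{\{r\}}{r} b_r u^{-r} \Big), \qquad
    C^-(u) = tz^{-1} \exp \Big( \sum_{r<0} \tfrac{\{r\}}{r} b_r u^{-r} \Big).
\end{equation}
These are the rescaled power sums drawn in \cite{MS22} as unoriented bubbles labelled $r$. With $v = (x/u)^{\pm 1}$, we have
\[
    \zeta^\pm(x) = \frac{(1-q^2v)(1-q^{-2}v)}{(1-v)^2} = \exp \Big( -\sum_{a>0} \tfrac{\{a\}^2}{a} v^a \Big).
\]
Taking logarithms in the first relation of \eqref{bs} therefore gives
\begin{equation} \label{slide}
    b_r \otimes 1_\up - 1_\up \otimes b_r = \{r\} x^r, \qquad r \in \Z.
\end{equation}

\subsection{Basis theorem}

Fix two words $E,E'$. For each orientation-compatible matching of their letters, choose a diagram $E \to E'$ realizing it, without dots or bubbles, in which no string crosses itself and two strings cross at most once. By \cite[Th.~10.1, Cor.~10.2]{BSW20}, adding an integer number of dots at the end of each string yields a basis of $\Hom(E,E')$ as a right $Z$-module, and $Z$ is freely generated as a commutative algebra by $C^+_{k+r}$ and $C^-_{-r}$, $r>0$.

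Let $\cN_N$ be the ideal of sums of morphisms that factor through words of length at most $N$. We use only two consequences of the basis theorem.
\begin{itemize}
    \item[(B1)] $Z$ is the polynomial algebra on the $b_r$, $r \ne 0$.
    \item[(B2)] Modulo $\cN_{m+n-2}$, the space $\End(\up^{\otimes m} \otimes \down^{\otimes n})$ is spanned by the $f \otimes g^* \otimes \theta$ with $f \in \AH_m$, $g \in \AH_n$, $\theta \in Z$.
\end{itemize}
For (B2), choose the diagrams so that all caps lie below all cups.

\subsection{The trace}

The trace $T = \Tr(\Heis_k)$ is the quotient of $\bigoplus_E \End(E)$ by the span of all $fg-gf$, for $f \colon E \to E'$ and $g \colon E' \to E$. Writing $[f]$ for the class of $f$, it is an algebra with $[f][g] = [f \otimes g]$. Rotation induces an anti-automorphism $*$ of $T$, which fixes the classes of elements of $Z$. Let $T_N \subseteq T$ be spanned by the classes of endomorphisms of words of length at most $N$. It contains the class of every endomorphism in $\cN_N$.

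Closing all strands of an endomorphism on the right defines a linear map $\cl \colon T \to Z$, since $\Heis_k$ is pivotal. For $\theta \in Z$ and endomorphisms $f,g$, it satisfies
\[
    \cl[\theta] = \theta, \quad \cl[x^r] = C_r, \quad \cl[y^r] = A_r, \quad
    \cl[\theta \otimes f] = \theta \cl[f], \quad \cl[f \otimes g] = \cl[f \otimes \cl[g]].
\]
In particular, $\cl$ restricts to an algebra isomorphism $T_0 \to Z$.

%==================================================================
\section{Trace of the quantum Heisenberg category\label{sec:main}}
%==================================================================

We now state the theorem. Its proof occupies the rest of the section. For $n \ge 1$, define elements of $\AH_n$ by
\begin{gather*}
    s_j = \tau_1^{-1} \dotsm \tau_j^{-1} \tau_{j+1} \dotsm \tau_{n-1} \quad (0 \le j < n), \qquad
    \sigma_n = \frac{z}{\{n\}} \sum_{j=0}^{n-1} s_j, \\
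    p_r = x_1^r + \dotsb + x_n^r, \qquad
    \chi_{r,n} = \frac{\{r\}}{\{rn\}}\, p_r \quad (r \ne 0), \qquad \chi_{0,n} = 1.
\end{gather*}
Thus $s_j$ is the braid in which the leftmost strand passes over $n-1-j$ strands and then under $j$ strands. Put $\sigma_{-n} = \sigma_n^*$ and $\chi_{r,-n} = \chi_{r,n}^*$. Finally, set
\[
    W_{r,0} = [b_r], \qquad W_{r,n} = [\chi_{r,n} \sigma_n] \quad (n \ne 0).
\]
Note that $W_{r,1} = [x^r]$, $W_{r,-1} = [y^r]$, and $W_{r,n}^* = W_{r,-n}$.

\begin{theo}[{\cite[Th.~7.1]{MS22}}] \label{main}
    There is exactly one algebra isomorphism $\varphi_k \colon \EH_k \to \Tr(\Heis_k)$ with $w_{r,1} \mapsto [x^r]$ and $w_{r,-1} \mapsto [y^r]$ for all $r \in \Z$. It sends $w_{r,n}$ to $W_{r,n}$ for all $(r,n) \ne (0,0)$.
\end{theo}

\subsection{Identities in affine Hecke algebras}

Let $D_a$ be the derivation $\ad W_{a,0}$ of $T$. Using \eqref{slide} once for each strand, we get
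\begin{equation} \label{D}
    D_a [f] = \{a\} [p_a f], \qquad f \in \AH_n.
\end{equation}
Let $\Lambda \subseteq \AH_n$ be the subalgebra of Laurent polynomials in the dots, and put $\pi_n = x_1 s_0 = x_1 \tau_1 \dotsm \tau_{n-1}$.

\begin{lem} \label{hecke}
    The following hold in $T$ for $n \ge 1$.
    \begin{enumerate}
        \item[(a)] $[f x_1 s_0] = [f x_{j+1} s_j]$ for $f \in \Lambda$ and $0 \le j < n$.
        \item[(b)] $D_{-1}[\pi_n] = -\{n\}[\sigma_n]$.
        \item[(c)] $[1_\up \otimes \sigma_n] = [\sigma_n \otimes 1_\up]$ and $[1_\up \otimes \pi_n] - [\pi_n \otimes 1_\up] = -z[\pi_{n+1}]$.
        \item[(d)] On two strands, the class of $(x_2 - q^2x_1)(x_2 - q^{-2}x_1) f(x_1,x_2)$ is unchanged when the arguments of $f \in \Lambda$ are swapped.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) Since $\tau_j x_j = x_{j+1} \tau_j^{-1}$, we have $s_{j-1} x_j = x_{j+1} s_j$. Hence $[f x_j s_{j-1}] = [f s_{j-1} x_j] = [f x_{j+1} s_j]$.

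    (b) Taking $f = x_{j+1}^{-1}$ in (a) gives $[x_{j+1}^{-1} \pi_n] = [s_j]$. Sum over $j$ and use \eqref{D}.

    (c) Write $\pi = \pi_{n+1}$. For $1 \le i < n$ we have $\pi \tau_i = \tau_{i+1} \pi$. So conjugation by $\pi$ takes $1_\up \otimes \sigma_n$ to $\sigma_n \otimes 1_\up$, and also $[\tau_1 \pi] = \dotsb = [\tau_n \pi]$. Now $1_\up \otimes \pi_n = \pi \tau_n^{-1}$ and $\pi_n \otimes 1_\up = \tau_1 \pi$, so the difference of their classes is $[\pi(\tau_n^{-1} - \tau_n)] = -z[\pi]$.

    (d) By \eqref{dots} and $\tau^2 = z\tau+1$, the usual intertwiner $\psi = (x_2-x_1)\tau - zx_2$ satisfies
    \[
        \psi x_1 = x_2 \psi, \qquad \psi x_2 = x_1 \psi, \qquad
        \psi^2 = z^2x_1x_2 - (x_2-x_1)^2 = -(x_2 - q^2x_1)(x_2 - q^{-2}x_1).
    \]
    Thus $[\psi^2 f(x_1,x_2)] = [\psi f(x_2,x_1) \psi] = [\psi^2 f(x_2,x_1)]$.
\end{proof}

\subsection{Commutation relations}

\begin{prop} \label{upup}
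    For $n \ge 1$, $r,s \in \Z$, and $a \ne 0$, we have
    \begin{gather}
        W_{1,n} = [\pi_n], \qquad [W_{a,0}, W_{r,n}] = \{an\} W_{r+a,n}, \label{R0} \\
        [W_{s,1}, W_{r,n}] = \{sn-r\} W_{r+s,n+1}. \label{R1}
    \end{gather}
\end{prop}

\begin{proof}
    For $n=1$, \eqref{R0} follows from \eqref{D}. We assume \eqref{R0} for $n$, and deduce \eqref{R1} for $n$ and \eqref{R0} for $n+1$. In the notation of Section~\ref{sec:glue}, define a linear map
    \[
        c \colon R \to T, \qquad X^s Y^r \mapsto [W_{s,1}, W_{r,n}].
    \]
    By the Jacobi identity and \eqref{R0} for $1$ and $n$, we have $D_a c(f) = c(P_a f)$. By Lemma~\ref{hecke}(c), $c(1) = 0$. Hence $c(Q) = 0$. We also have $c(\Delta R) = 0$. For $n \ge 2$ this follows from Lemma~\ref{glue}(b). For $n=1$ it is Lemma~\ref{hecke}(d), because then $c(f) = [f(x_2,x_1) - f(x_1,x_2)]$ and $\Delta$ is symmetric.

    By Lemma~\ref{glue}(a), $c$ factors through $\lambda$, and the images $V_r \in T$ of the $U^r$ satisfy
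    \[
        [W_{s,1}, W_{r,n}] = \{sn-r\} V_{r+s}, \qquad D_a V_r = \{a(n+1)\} V_{r+a}.
    \]
    It remains to identify the $V_r$. Taking $s=0$ and $r=1$, Lemma~\ref{hecke}(c) gives $V_1 = [\pi_{n+1}]$. Applying $D_{-1}$, Lemma~\ref{hecke}(b) gives $V_0 = [\sigma_{n+1}] = W_{0,n+1}$. Applying $D_r$ to this, \eqref{D} gives $V_r = W_{r,n+1}$ for $r \ne 0$.
\end{proof}

\begin{prop} \label{updown}
    For $r,s \in \Z$, we have $[W_{r,1}, W_{s,-1}] = -\{r+s\} W_{r+s,0} + k\delta_{r,-s}$.
\end{prop}

\begin{proof}
    By \eqref{inv}, $\gamma$ has an inverse $\gamma'$ modulo $\cN_0$. A quarter turn of \eqref{dots} shows that dots pass through $\gamma$ modulo $\cN_0$, since the error terms become a cap followed by a cup. So, modulo $T_0$,
    \[
        [x^r \otimes y^s] \equiv [\gamma (x^r \otimes y^s) \gamma'] \equiv [(y^s \otimes x^r) \gamma \gamma'] \equiv [y^s \otimes x^r].
    \]
    Thus both sides of the desired identity lie in $T_0$, and we may compare them after applying $\cl$.

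    Close the right strand, move the resulting bubble to the left, and close the remaining strand. The second relation in \eqref{bs} and the rotation of the first give, respectively,
    \begin{align*}
        \cl[x^r \otimes y^s] &= C_r A_s - z^2 \sum_{a>0} a \left( C_{r+a} A^+_{s-a} + C_{r-a} A^-_{s+a} \right), \\
        \cl[y^s \otimes x^r] &= C_r A_s - z^2 \sum_{a>0} a \left( C^-_{r+a} A_{s-a} + C^+_{r-a} A_{s+a} \right).
    \end{align*}
    These sums are finite. In the difference, all products of a $(+)$-bubble and a $(-)$-bubble cancel, leaving
    \[
        -z^2 \sum_{a \in \Z} a \left( C^+_{r+a} A^+_{s-a} - C^-_{r+a} A^-_{s-a} \right).
    \]
    By \eqref{grass}, this is unchanged if the factor $a$ is replaced by $r+a$. Using \eqref{grass} again, and then \eqref{bdef}, it is therefore the coefficient of $u^{-r-s}$ in
    \[
        -u \frac{(C^+)'(u)}{C^+(u)} + u \frac{(C^-)'(u)}{C^-(u)} = k - \sum_{p \ne 0} \{p\} b_p u^{-p}. \qedhere
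    \]
\end{proof}

\subsection{Generators of the trace}

\begin{prop} \label{onto}
    The $W_{r,n}$ generate the algebra $T$.
\end{prop}

\begin{proof}
    Let $B$ be the subalgebra they generate. It is stable under $*$, and it contains $T_0$ by (B1). We first show that $[\AH_n] \subseteq B$, by induction on $n \ge 1$. If $f \in \Lambda$ and $g$ is a word in the crossings that omits some $\tau_i$, $1 \le i < n$, then $fg \in \AH_{n-i} \otimes \AH_i$. So $[fg] \in B$ by induction.

    Let $\rH_j$ be the subalgebra generated by $\tau_1,\dotsc,\tau_{j-1}$. Recall that $\rH_j \Lambda = \Lambda \rH_j$ and, as in the construction of the Markov trace \cite{Jon87}, that $\rH_{j+1} = \rH_j + \rH_j \tau_j \rH_j$. Put $M_j = [\Lambda \rH_j \tau_j \dotsm \tau_{n-1}]$, so that $M_n = [\AH_n]$ and $M_1 = [\Lambda s_0]$. Since $\rH_j$ commutes with $\tau_{j+1} \dotsm \tau_{n-1}$, for $j<n$ we have
    \[
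        M_{j+1} = [\Lambda \rH_j \tau_{j+1} \dotsm \tau_{n-1}] + [\Lambda \rH_j \tau_j \dotsm \tau_{n-1} \rH_j] \subseteq B + M_j.
    \]
    So it suffices to treat $[\Lambda s_0]$. By \eqref{AH}, $s_j - s_0$ is a combination of words that each omit some crossing. Lemma~\ref{hecke}(a) then gives $[f x_1 s_0] \equiv [f x_{j+1} s_0]$ modulo $B$. Thus, for a monomial $f \in \Lambda$ of total degree $r+1$, the class of $[f s_0]$ modulo $B$ depends only on $r$, and $n[f s_0] \equiv [p_r \pi_n]$. By \eqref{D} and \eqref{R0}, $[p_r \pi_n]$ is a multiple of $W_{r+1,n}$. This completes the induction.

    Next we show that $T_N \subseteq B$ by induction on $N$. Let $E$ be a word of length $N$. By \eqref{inv}, we can exchange adjacent letters $\up$ and $\down$ by a morphism that is invertible modulo $\cN_{N-2}$. Hence, modulo $T_{N-2}$, every endomorphism of $E$ has the same class as an endomorphism of some $\up^{\otimes m} \otimes \down^{\otimes n}$ with $m+n=N$. By (B2), this class lies in $[\AH_m]\, [\AH_n]^*\, T_0 + T_{N-2} \subseteq B$.
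\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Uniqueness holds because the $w_{r,\pm 1}$ generate $\EH_k$. For existence, define a linear map $\varphi \colon \fg \to T$ by $1 \mapsto 1$ and $w_{r,n} \mapsto W_{r,n}$. Call a pair $(a,b)$ of elements of $\fg$ \emph{good} if $\varphi([a,b]) = [\varphi(a),\varphi(b)]$. By the commutativity of $Z$, Propositions~\ref{upup} and~\ref{updown}, and the images of \eqref{R0} and \eqref{R1} under $*$, all pairs in
\[
    \fg_0 \times \fg, \qquad \fg_1 \times \fg_n \quad (n \ge -1), \qquad \fg_{-1} \times \fg_n \quad (n \le 1)
\]
are good. The Jacobi identity shows that
\begin{equation} \label{jacobi}
    (a,b),\ (a,c),\ (b,c),\ ([a,b],c),\ (b,[a,c]) \text{ good}
    \implies (a,[b,c]) \text{ good}.
\end{equation}
Take $a \in \fg_{\mp 1}$, $b \in \fg_{\pm 1}$, and $c \in \fg_{\pm n}$. By \eqref{gens} and induction on $n \ge 1$, all pairs in $\fg_{\mp 1} \times \fg_{\pm(n+1)}$ are good. So every element of $\fg_{-1} + \fg_0 + \fg_1$ forms a good pair with every element of $\fg$. By \eqref{jacobi}, the elements with this property form a Lie subalgebra, which is all of $\fg$ by \eqref{gens}. Hence the $W_{r,n}$ satisfy \eqref{EH}, and $\varphi$ extends to an algebra homomorphism $\varphi_k \colon \EH_k \to T$.

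This homomorphism is surjective by Proposition~\ref{onto}. The restriction of $\cl \circ \varphi_k$ to $\EH^0$ is the algebra homomorphism $w_{r,0} \mapsto b_r$, which is injective by (B1). So $\ker \varphi_k$ meets $\EH^0$ trivially, and it is zero by Proposition~\ref{ideals}. \qed

\begin{rem}
    The formula $[f] \cdot \theta = \cl[f \otimes \theta]$ makes $Z$ into the $\EH_k$-module studied in \cite[\S8]{MS22}. Since $w_{r,0}$ acts as multiplication by $b_r$, Proposition~\ref{ideals} also shows that this module is faithful.
\end{rem}

\end{document}
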